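\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\pucci}{\mathcal{P}^-}
\newcommand{\Pucci}{\mathcal{P}^+}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[A short proof of long-time asymptotics]{A short proof of the long-time asymptotics for fully nonlinear homogeneous parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be uniformly elliptic and positively homogeneous. Armstrong and Trokhimtchouk proved that the equation
\begin{equation*}
u_t+F(D^2u)=0 \quad\mbox{in } \R^n\times\R_+
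\end{equation*}
has, up to positive multiples, exactly one self-similar solution of each sign with Gaussian decay, and that these attract the rescaled solutions whose initial data have one sign and Gaussian decay. We derive existence, uniqueness and convergence from a single lemma: by the interior Harnack inequality, parabolic dilation moves a difference of two solutions from a certain cone of almost positive functions into a narrower cone. No elliptic eigenvalue problem and no compactness argument is needed. The proof also gives an algebraic rate of convergence.
\end{abstract}

\maketitle

\section{Introduction and main results}

After a long time, a solution of the heat equation with nonnegative, rapidly decaying initial data looks like a multiple of the heat kernel. Conservation of mass determines both the multiple and the decay rate $t^{-n/2}$. The fully nonlinear equation
\begin{equation}\label{eq:pde}
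u_t+F(D^2u)=0 \quad\mbox{in } \R^n\times\R_+,
\end{equation}
with $F$ uniformly elliptic and positively homogeneous, has the same scaling as the heat equation. In general it does not conserve mass, so the decay rate has to be found together with the limiting profile. Armstrong and Trokhimtchouk \cite[Theorems 1.1 and 1.2]{AT} solved this problem, and our purpose is to give a short proof of their two theorems.

\begin{thm}\label{thm:existence}
Let $F$ satisfy \eqref{eq:elliptic} and \eqref{eq:homogeneous} below. There are exponents $\alpha^+,\alpha^->0$ and solutions $\Phi^+>0$ and $\Phi^-<0$ of \eqref{eq:pde} such that
\begin{equation*}
\Phi^\pm(x,t)=\sigma^{\alpha^\pm}\Phi^\pm(\sigma^{1/2}x,\sigma t)\quad\mbox{for all }\sigma>0,
\end{equation*}
and $|\Phi^\pm(x,1)|\le Ce^{-a|x|^2}$ for some $C,a>0$. These properties determine $\alpha^\pm$ uniquely, and $\Phi^\pm$ up to positive factors.
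\end{thm}

The numbers $\alpha^\pm$ are known as the \emph{anomalous exponents} of $F$. Solutions of the Cauchy problem are taken in the usual uniqueness class: for each $T>0$ there is $b>0$ such that
\begin{equation}\label{eq:growth}
|u(x,t)|\le be^{b|x|^2}\quad\mbox{in }\R^n\times[0,T].
\end{equation}
A restriction of this kind is implicit in the use of the maximum principle in \cite{AT}, and Tychonoff's example shows that one is needed even for the heat equation. Condition \eqref{eq:growth} holds automatically if $u$ does not change sign (Remark~\ref{rem:widder}).

\begin{thm}\label{thm:convergence}
Let $F$ be as above, and let $u\in C(\R^n\times[0,\infty))$ be a viscosity solution of \eqref{eq:pde} in the class \eqref{eq:growth}. Suppose that $u(\cdot,0)\not\equiv0$ and, for one choice of sign and some $B,C_0>0$,
\begin{equation*}
0\le\pm u(x,0)\le C_0e^{-B|x|^2}.
\end{equation*}
Then there is $C^*>0$ such that
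\begin{equation*}
u^\sigma(x,t):=\sigma^{\alpha^\pm}u(\sigma^{1/2}x,\sigma t)\longrightarrow C^*\Phi^\pm(x,t)\quad\mbox{as }\sigma\to\infty,
\end{equation*}
locally uniformly in $\R^n\times\R_+$. In fact, there are $C,\gamma>0$ such that
\begin{equation}\label{eq:rate}
|u(x,t)-C^*\Phi^\pm(x,t)|\le Ct^{-\alpha^\pm-\gamma}e^{-|x|^2/(8\Lambda t)}\quad\mbox{for }x\in\R^n,\ t\ge\frac1{4\Lambda B}.
\end{equation}
\end{thm}

The estimate \eqref{eq:rate} is not in \cite{AT}; it is a by-product of the proof given here.

\medskip

For the Barenblatt equation of elasto-plastic filtration, existence and convergence are due to Kamin, Peletier and V\'azquez \cite{KPV}, who used ODE methods. The existence part of Theorem~\ref{thm:existence} was also obtained by Meneses and Quaas \cite{MQ}. Armstrong and Zeitouni \cite{AZ} built on \cite{AT} to find decay rates for controlled martingales in discrete time.

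The only earlier proof of convergence for general $F$ that we know is the one in \cite{AT}, and it has two stages. First, the profile is found as a principal eigenfunction of $F(D^2\varphi)-\frac12y\cdot D\varphi$ in $\R^n$. This uses comparison principles for that operator, the construction and compactness of its inverse on a weighted space, and the Leray--Schauder alternative. Second, the set of subsequential limits of $u^\sigma$ is shown to be a single point. This uses two-sided Gaussian bounds on the profile and a specially constructed subsolution that changes sign.

\medskip

We instead compare two arbitrary positive solutions, before any self-similar solution is known, and show that their normalized dilates approach each other geometrically. Comparing a solution with its own dilate then gives a Cauchy sequence. Its limit is $\Phi^+$, and uniqueness and convergence follow from the same estimate. Apart from the basic theory of viscosity solutions, we use the maximum principle with a Gaussian supersolution, and the interior Harnack inequality. The latter takes the place of two of its standard consequences used in \cite{AT}, the H\"older estimate and the strong maximum principle.

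\medskip

The ingredients of the method have well-known sources. Obtaining a positive eigenvector from the contraction of a cone goes back to Birkhoff \cite{Bi}; see Liverani \cite{Li} for cones tailored to a given problem. We carry out the contraction by the argument with which Moser \cite{Mo} passed from the Harnack inequality to the decay of oscillation. Iterating a fixed dilation is the renormalization approach of Bricmont, Kupiainen and Lin \cite{BKL}. The lower bound in Lemma~\ref{lem:cone} is an analogue of the ``almost positivity'' step in the proof of the boundary Harnack inequality by De Silva and Savin \cite{DS}, and a statement in the same spirit appears in \cite[Corollary 4.5]{AT}. For linear parabolic equations, related results on exponential separation are due to H\'uska, Pol\'a\v{c}ik and Safonov \cite{HPS} in bounded domains and to H\'uska and Pol\'a\v{c}ik \cite{HP} in $\R^n$. Zhao and Zhao \cite{ZZ} use the Harnack inequality in their study of oscillation contraction for nonlinear Markov semigroups. What we add is the cone \eqref{eq:cones}, whose invariance can be checked without knowing the exponent or the profile.

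\medskip

Section~\ref{sec:notation} lists the hypotheses and the standard facts we use. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}, and Theorem~\ref{thm:convergence} in Section~\ref{sec:asymptotics}.

\section{Notation and hypotheses}\label{sec:notation}

Write $\R_+=(0,\infty)$ and fix $0<\lambda\le\Lambda$. The Pucci operators $\Pucci(M)$ and $\pucci(M)$ are the maximum and the minimum of $-\trace(AM)$ over symmetric matrices $A$ with $\lambda I\le A\le\Lambda I$. Our hypotheses are that, for all symmetric $n\times n$ matrices $M,N$ and all $\eta\ge0$,
\begin{gather}
\pucci(M-N)\le F(M)-F(N)\le\Pucci(M-N),\label{eq:elliptic}\\
F(\eta M)=\eta F(M).\label{eq:homogeneous}
\end{gather}

\begin{remark}\label{rem:sign}
Changing $u$ to $-u$ changes $F$ to $M\mapsto-F(-M)$, which satisfies the same hypotheses. It is therefore enough to prove both theorems with the sign $+$.
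\end{remark}

Equations and differential inequalities are meant in the viscosity sense. A \emph{solution} in $\R^n\times[t_0,\infty)$ is a continuous function on this set which satisfies $u_t+F(D^2u)=0$ for $t>t_0$. Solutions are preserved by adding constants, by multiplying by nonnegative constants, and by the dilations
\begin{equation*}
\T_\sigma u(x,t):=u(\sigma^{1/2}x,\sigma t),\qquad\sigma>0.
\end{equation*}
By a \emph{difference} we mean a difference of two solutions. Every solution is a difference, and so is every real multiple of a difference.

We take three facts from the basic theory of viscosity solutions; see \cite{CIL,IS}. Locally uniform limits of solutions are solutions. The Cauchy problem with bounded, uniformly continuous data has a bounded solution. Finally, by \eqref{eq:elliptic}, every difference $w$ satisfies
\begin{equation}\label{eq:pucci}
w_t+\pucci(D^2w)\le0\le w_t+\Pucci(D^2w).
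\end{equation}
We also use the interior Harnack inequality of Krylov and Safonov \cite{KS}, proved for viscosity solutions in \cite[Section 4]{Wa} and \cite{IS}. The form below results from applying the local statement along a finite chain of cylinders.

\begin{thm}[Harnack inequality]\label{thm:harnack}
Let $R>0$ and $t_0<t_1<t_2$. There is $H\ge1$, depending only on $n,\lambda,\Lambda,R,t_1-t_0$ and $t_2-t_1$, such that every continuous $w\ge0$ satisfying \eqref{eq:pucci} in $\R^n\times(t_0,\infty)$ obeys
\begin{equation*}
\max_{|x|\le R}w(x,t_1)\le H\min_{|x|\le R}w(x,t_2).
\end{equation*}
In particular, if $w$ is positive at one point, it is positive everywhere at all later times.
\end{thm}

Decay at infinity will be measured against the Gaussian
\begin{equation*}
\Psi(x,t):=(t+1)^{-\kappa}\exp\left(-\frac{|x|^2}{4\Lambda(t+1)}\right),\qquad\kappa:=\frac{n\lambda}{2\Lambda}.
\end{equation*}
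Note that $\T_\sigma\Psi\le\Psi\le1$ for $\sigma\ge1$ and $t\ge0$. The next lemma is the usual maximum principle in $\R^n$, with its usual proof.

\begin{lem}\label{lem:mp}
Let $t_0,c\ge0$, and let $w$ be a difference in $\R^n\times[t_0,\infty)$ which on each bounded time interval is at most $be^{b|x|^2}$ for some $b>0$. If $w\le c\Psi$ at time $t_0$, then $w\le c\Psi$ at all later times.
\end{lem}

\begin{proof}
For $\lambda I\le A\le\Lambda I$ we have
\begin{equation*}
\trace(AD^2\Psi)\le\left(\frac{|x|^2}{4\Lambda(t+1)^2}-\frac{\kappa}{t+1}\right)\Psi=\Psi_t.
\end{equation*}
Similarly, $Z:=(t_1-t)^{-n}\exp\big(|x|^2/(4\Lambda(t_1-t))\big)$ satisfies $\trace(AD^2Z)<Z_t$ for $t<t_1$. So by \eqref{eq:pucci}, for $\eta>0$ the function $w-c\Psi-\eta Z$ has no local maximum in $\R^n\times(t_0,t_1)$. If $t_1-t_0\le1/(8\Lambda b)$, it tends to $-\infty$ as $|x|\to\infty$ or $t\to t_1$, and hence it is nonpositive. Let $\eta\to0$. Finitely many such steps cover any bounded time interval.
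\end{proof}

\section{Existence of self-similar solutions}\label{sec:existence}

We work in $Q:=\R^n\times[1,\infty)$. For $w\in C(Q)$, set
\begin{equation*}
\|w\|:=\sup_Q\frac{|w|}{\Psi},\qquad\ell(w):=w(0,2),\qquad\T w:=\T_4w.
\end{equation*}
Convergence in this norm implies uniform convergence, and $\|\T_\sigma w\|\le\|w\|$ for $\sigma\ge1$. Given $0<\ep<1$, define two cones $K'\subseteq K$ by
\begin{equation}\label{eq:cones}
\begin{aligned}
K&:=\{w\in C(Q):\ -\ep\,\ell(w)\Psi\le w\le\ep^{-1}\ell(w)\Psi\},\\
K'&:=\{w\in C(Q):\ -\ep\,\ell(w)\Psi\le2w\le\ep^{-1}\ell(w)\Psi\}.
\end{aligned}
\end{equation}
Every $w\in K$ has $\ell(w)\ge0$ and $\|w\|\le\ell(w)/\ep$. The factor $2$ leaves room to subtract: with $\delta:=\ep^2/4$,
\begin{equation}\label{eq:room}
w\in K',\quad z\in K,\quad\ell(z)\le\delta\,\ell(w)\qquad\Longrightarrow\qquad w-z\in K.
\end{equation}
Indeed, in this situation $|z|\le\frac\ep4\ell(w)\Psi$ and $\ell(w-z)\ge\frac34\ell(w)$.

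The following lemma is the heart of the proof. Far from the origin the factor $2$ is gained because dilation makes the Gaussian thinner, and near the origin it is gained from the Harnack inequality.

\begin{lem}\label{lem:cone}
There is $\ep_0=\ep_0(n,\lambda,\Lambda)\in(0,1)$ such that, for $0<\ep\le\ep_0$, every difference $w\in K$ satisfies $\T w\in K'$.
\end{lem}

\begin{proof}
Let $H_R$ be a constant for which Theorem~\ref{thm:harnack} holds with radius $R$, $t_0=1$ and all $t_1<t_2$ in $\{2,4,8\}$. Since $\Psi(2x,4)=5^{-\kappa}e^{-|x|^2/(5\Lambda)}$ and $\Psi(x,1)=2^{-\kappa}e^{-|x|^2/(8\Lambda)}$, we can fix $R$ such that
\begin{equation}\label{eq:tail}
\Psi(2x,4)\le\frac{\Psi(x,1)}{4H_1}\quad\mbox{for }|x|\ge R.
\end{equation}
Then set
\begin{equation*}
\ep_0:=\min\left\{\frac1{2H_1},\ \min_{|x|\le R}\frac{\Psi(x,1)}{4H_{2R}}\right\}.
\end{equation*}

If $\ell(w)=0$ then $w=0$, so we may assume that $\ell(w)=1$. Put $L:=\ell(\T w)=w(0,8)$. As $w\ge-\ep\Psi\ge-\ep$, the Harnack inequality applies to $w+\ep$. It gives $L+\ep\ge1/H_1$, and so
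\begin{equation}\label{eq:L}
L\ge\frac1{2H_1}\ge\ep.
\end{equation}
By Lemma~\ref{lem:mp} applied to $\pm\T w$, it suffices to check the inequalities defining $K'$ at time $1$, where they read
\begin{equation}\label{eq:goal}
-\ep L\,\Psi(x,1)\le2w(2x,4)\le\ep^{-1}L\,\Psi(x,1).
\end{equation}
For $|x|\ge R$, we have $2\Psi(2x,4)\le L\Psi(x,1)$ by \eqref{eq:tail} and \eqref{eq:L}, so \eqref{eq:goal} follows from $w\in K$. For $|x|\le R$, the Harnack inequality from time $2$ to time $4$ and from time $4$ to time $8$ gives
\begin{equation*}
\ep\le\frac1{H_{2R}}\le w(2x,4)+\ep\le H_{2R}(L+\ep)\le2H_{2R}L\le\frac{L\,\Psi(x,1)}{2\ep}.
\end{equation*}
Thus $0\le2w(2x,4)\le\ep^{-1}L\Psi(x,1)$, and \eqref{eq:goal} holds here as well.
\end{proof}

Let $\Sol$ be the set of positive solutions $u$ in $Q$ with $\|u\|<\infty$. It is invariant under $\T_\sigma$ for $\sigma\ge1$. The normalized dilates of $u\in\Sol$ are
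\begin{equation*}
u_k:=\frac{\T^ku}{\ell(\T^ku)},\qquad k=0,1,2,\dots
\end{equation*}

\begin{prop}\label{prop:contraction}
For any $u,v\in\Sol$ there are $C>0$ and $0<\rho<1$ such that $\|u_k-v_k\|\le C\rho^k$ for all $k$.
\end{prop}

\begin{proof}
Fix $\ep\le\ep_0$ so small that $u,v\in K'$, and put $\rho:=1-\delta/2$. By Lemma~\ref{lem:cone}, $\T^kv\in K$ for all $k$. We construct nested intervals $[m_k,M_k]\subseteq\R_+$ of length $\rho^k(M_0-m_0)$ such that
\begin{equation}\label{eq:squeeze}
\T^k(u-m_kv)\in K\quad\mbox{and}\quad\T^k(M_kv-u)\in K.
\end{equation}
By \eqref{eq:room}, any sufficiently small $m_0>0$ and sufficiently large $M_0$ will do for $k=0$.

Suppose that \eqref{eq:squeeze} holds for some $k$. Both functions in it are differences, because $m_kv$ and $M_kv$ are solutions. By Lemma~\ref{lem:cone}, their images under $\T$ lie in $K'$. The average of these two images is
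\begin{equation*}
z:=\tfrac12(M_k-m_k)\T^{k+1}v\in K,
\end{equation*}
so on one of them the value of $\ell$ is at least $\ell(z)$. By \eqref{eq:room}, we may subtract $\delta z$ from that one and remain in $K$. This amounts to raising $m_k$, or lowering $M_k$, by $\frac\delta2(M_k-m_k)$. Keeping the other endpoint, we obtain \eqref{eq:squeeze} for $k+1$.

Now let $w:=\T^k(u-m_kv)$. Since $\ell\ge0$ on $K$, \eqref{eq:squeeze} gives $\ell(w)\le(M_k-m_k)\ell(\T^kv)$ and $\ell(\T^ku)\ge m_0\,\ell(\T^kv)$. As $w$ and $v_k$ belong to $K$,
\begin{equation*}
\|u_k-v_k\|=\frac{\|w-\ell(w)v_k\|}{\ell(\T^ku)}\le\frac{2\ell(w)}{\ep\,\ell(\T^ku)}\le\frac{2(M_0-m_0)}{\ep\,m_0}\,\rho^k.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The set $\Sol$ is not empty: a bounded solution with initial data $\Psi(\cdot,0)$ lies between $0$ and $\Psi$ by Lemma~\ref{lem:mp}, and is positive by Theorem~\ref{thm:harnack}.

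Let $u\in\Sol$. For $v=\T u$ we have $v_k=u_{k+1}$, so Proposition~\ref{prop:contraction} shows that $(u_k)$ is a Cauchy sequence, and that its limit $\Phi$ satisfies
\begin{equation}\label{eq:limit}
\|u_k-\Phi\|\le C\rho^k.
\end{equation}
By the same proposition, $\Phi$ does not depend on $u\in\Sol$. It is a nonnegative solution in $Q$ with $\|\Phi\|<\infty$ and $\Phi(0,2)=1$.

Next take $v=\T_\sigma u$ with $\sigma\ge1$. Dilations commute, so $\T_\sigma u_k=u_k(0,2\sigma)\,v_k$. Both $u_k$ and $v_k$ tend to $\Phi$, and therefore
\begin{equation*}
\T_\sigma\Phi=\mu(\sigma)\Phi,\qquad\mbox{where }\mu(\sigma):=\Phi(0,2\sigma).
\end{equation*}
It follows that the continuous function $\mu$ is multiplicative on $[1,\infty)$, with $\mu(1)=1$. Hence $\mu(\sigma)=\sigma^{-\alpha}$ for some $\alpha\in\R$. The bound $\mu(\sigma)\le\|\Phi\|\sigma^{-\kappa}$ gives $\alpha\ge\kappa>0$.

Thus $\Phi(x,t)=t^{-\alpha}\Phi(t^{-1/2}x,1)$ in $Q$, and we use this formula to define $\Phi$ for $0<t<1$ as well. Then $\Phi=\sigma^\alpha\T_\sigma\Phi$ for every $\sigma>0$. This shows that $\Phi$ solves the equation for $t>1/\sigma$, and so in all of $\R^n\times\R_+$. Since $\Phi(0,t)>0$ for every $t>0$, Theorem~\ref{thm:harnack} gives $\Phi>0$. Also $\Phi(x,1)\le\|\Phi\|e^{-|x|^2/(8\Lambda)}$. So $\alpha^+:=\alpha$ and $\Phi^+:=\Phi$ have the required properties.

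For uniqueness, let $U>0$ be a self-similar solution with exponent $\beta$ and $U(x,1)\le Ce^{-a|x|^2}$. Then $U(x,t)\le Ct^{-\beta}e^{-a|x|^2/t}$, so $U$ lies below a multiple of $\Psi$ at time $t_0=\min\{1,4\Lambda a\}$. By Lemma~\ref{lem:mp}, $U\in\Sol$. Self-similarity gives $U_k=U/\ell(U)$ for all $k$, and so $U=\ell(U)\Phi$ in $Q$ by \eqref{eq:limit}. Setting $x=0$ shows that $\beta=\alpha$, and the identity then extends to all $t>0$ by scaling. Remark~\ref{rem:sign} completes the proof.
\end{proof}

\section{Asymptotic convergence to self-similar solutions}\label{sec:asymptotics}

We keep the notation $\alpha=\alpha^+$ and $\Phi=\Phi^+$. The estimate \eqref{eq:limit} already gives the shape of a solution at large times. It also determines the amplitude, because its right side is summable.

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
By Remark~\ref{rem:sign} we take the sign $+$. Replacing $u$ by $\T_{1/(4\Lambda B)}u$ and using the self-similarity of $\Phi$, we may assume that $B=1/(4\Lambda)$. Then $0\le u\le C_0\Psi$ by Lemma~\ref{lem:mp}. By continuity $u$ is positive at some point at every sufficiently small time, so $u>0$ for $t>0$ by Theorem~\ref{thm:harnack}. Hence $u\in\Sol$.

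Write $u^{4^k}=c_ku_k$, where $c_k:=4^{k\alpha}\ell(\T^ku)>0$. Since $\Phi(0,8)=4^{-\alpha}$, the estimate \eqref{eq:limit} gives
\begin{equation*}
\frac{c_{k+1}}{c_k}=4^\alpha u_k(0,8)=1+O(\rho^k).
\end{equation*}
Summing the logarithms, we find $C^*>0$ with $c_k=C^*+O(\rho^k)$. By \eqref{eq:limit} again, $\|u^{4^k}-C^*\Phi\|=O(\rho^k)$.

Define $\gamma>0$ by $\rho=4^{-\gamma}$. Any $\sigma\ge1$ can be written as $4^ks$ with $k\ge0$ and $1\le s<4$, and then
\begin{equation*}
\|u^\sigma-C^*\Phi\|=s^\alpha\big\|\T_s\big(u^{4^k}-C^*\Phi\big)\big\|\le4^\alpha\big\|u^{4^k}-C^*\Phi\big\|\le C\sigma^{-\gamma}.
\end{equation*}
Taking $\sigma=t\ge1$ and evaluating at the point $(t^{-1/2}x,1)$, we obtain \eqref{eq:rate}. In turn, \eqref{eq:rate} gives $|u^\sigma(x,t)-C^*\Phi(x,t)|\le C\sigma^{-\gamma}t^{-\alpha-\gamma}$ whenever $\sigma t\ge1$. Thus $u^\sigma\to C^*\Phi$ uniformly in $\R^n\times[t_0,\infty)$ for every $t_0>0$.
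\end{proof}

We close with two complements, neither of which was used above.

\begin{remark}
The exponent $\gamma$ can be chosen to depend only on $n$, $\lambda$ and $\Lambda$. For $u\in\Sol$, Lemma~\ref{lem:cone} with $1/\ep=\max\{\|u_k\|,1/\ep_0\}$ gives $\|u_{k+1}\|\le\frac12\max\{\|u_k\|,1/\ep_0\}$. So $\|u_k\|\le1/(2\ep_0)$ for large $k$. After finitely many dilations of $u$ and $v$, we may therefore take $\ep=\ep_0$ in the proof of Proposition~\ref{prop:contraction}, which yields $\rho=1-\ep_0^2/8$.
\end{remark}

\begin{remark}\label{rem:widder}
As in Widder's theorem for the heat equation, \eqref{eq:growth} need not be assumed in Theorem~\ref{thm:convergence} when $u$ has one sign, say $u\ge0$. Let $v$ be a bounded solution with the same initial data. Lemma~\ref{lem:mp}, applied to $v-u$ with $c=0$, gives $w:=u-v\ge0$. Extended by zero to $t<0$, the function $w$ satisfies \eqref{eq:pucci} in $\R^{n+1}$. Indeed, a test function $\varphi$ touching $w$ from above at time $0$ has $\varphi_t\le0$ and $D^2\varphi\ge0$ at the contact point, and the signs are reversed if it touches from below. By Theorem~\ref{thm:harnack} and scaling, there is $H=H(n,\lambda,\Lambda)$ such that $w(x,t)\le Hw(y,t+h)$ whenever $|x-y|^2\le h$. Going from $(x,t)$ to $(0,t+1)$ in $\lfloor|x|^2\rfloor+1$ equal steps, we get $w(x,t)\le H^{1+|x|^2}w(0,t+1)$, which implies \eqref{eq:growth}.
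\end{remark}

\end{document}
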